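# A short proof of Vovk's probability-free Dubins–Schwarz theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vovk proved that, for a security with a continuous price path and no stochastic assumptions, the superhedging price of every nonnegative measurable time-superinvariant payoff equals its Wiener integral. We prove this with three short lemmas, using only compactness and exact replication in a coin-tossing game. The proof needs neither quadratic variation nor a limit theorem, and it also covers non-measurable payoffs. The existence of quadratic variation and the time-change form of the theorem, on which the original proof rests, follow as consequences.

## 1. The theorem

### Definitions

We use Vovk's definitions [12]. Let $\Omega=C[0,\infty)$, with the topology of locally uniform convergence and the uncompleted natural filtration $(\mathcal F_t)$. Let $\Omega_c=\{\omega:\omega(0)=c\}$, and let $W_c$ be the law of Brownian motion started at $c$.

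A *simple capital process* has the form
$$
X_t(\omega)=X_0+\sum_{j\ge1}h_j(\omega)\bigl(\omega(\tau_{j+1}\wedge t)-\omega(\tau_j\wedge t)\bigr).
$$
Here $X_0$ is a constant, the stopping times $\tau_1\le\tau_2\le\cdots$ tend to infinity on every path, and each stake $h_j$ is bounded and $\mathcal F_{\tau_j}$-measurable. A *positive capital process* is a countable sum $S=\sum_iX^i$ of nonnegative simple capital processes with $S_0<\infty$.

The *upper price* of $F:\Omega\to[0,\infty]$ on a set $B\subseteq\Omega$ is
$$
\overline{\mathbb E}(F;B)=\inf\Bigl\{S_0:\ \liminf_{t\to\infty}S_t(\omega)\ge F(\omega)\text{ for all }\omega\in B\Bigr\},
$$
where $S$ ranges over positive capital processes. By definition it is monotone, positively homogeneous and countably subadditive in $F$. Put $\overline{\mathbb E}(F)=\overline{\mathbb E}(F;\Omega)$ and $\overline{\mathbb P}(E)=\overline{\mathbb E}(\mathbf 1_E)$. A property holds for *typical* paths if it fails only on a set of upper price zero.

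A *time change* is a continuous nondecreasing map $f:[0,\infty)\to[0,\infty)$ with $f(0)=0$. It may be bounded and may have intervals of constancy. A functional $F$ is *(time-)superinvariant* if
$$
F(\omega\circ f)\le F(\omega)\qquad\text{for all paths }\omega\text{ and time changes }f.
$$
A set $E$ is superinvariant if its indicator is, that is, if $\omega\circ f\in E$ implies $\omega\in E$.

We write $W_c^*$ for outer measure, and $\int^*F\,dW_c$ for the infimum of $\int G\,dW_c$ over Borel $G\ge F$.

**Theorem 1.** *For every $c\in\mathbb R$ and every superinvariant $F:\Omega\to[0,\infty]$,*
$$
\overline{\mathbb E}(F;\Omega_c)=\int^*F\,dW_c .
$$
*In particular, $\overline{\mathbb P}(E)=W_c^*(E)$ for every superinvariant $E\subseteq\Omega_c$.*

### Previous work

For Borel sets and finite Borel functionals, Theorem 1 is Vovk's main result [12, Theorems 3.1 and 6.3]. It is a probability-free analogue of the theorem of Dambis [4] and Dubins and Schwarz [5]. Vovk's proof occupies Sections 8–11 and the appendix of [12], and has five stages:

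1. Quadratic variation is constructed using a game-theoretic Hoeffding inequality.
2. A modulus of continuity and tightness are proved for the time-changed path.
3. Seven reductions lead to a smooth payoff depending on finitely many coordinates.
4. That payoff is approximately hedged by Lindeberg's method and the heat equation.
5. Paths of finite total quadratic variation are treated separately.

I know of no other proof. The later versions in [2], [9] and [14, Theorem 8.1] invoke Vovk's theorem, and [14] observes that infinite payoffs are allowed. The theorem is also presented in [10, Chapter 13], whose full text I have not consulted. The duality theorems of [1] and [13] allow lower limits of strategies as hedges. Their price is a priori smaller, so they do not give the upper bound in Theorem 1.

### What is new

The contribution is the proof in Section 2, which uses none of the five stages. It shows that:

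- a superinvariant set lies in an *open* superinvariant set of almost the same Wiener measure;
- an open superinvariant set is a union of coin-tossing cylinders;
- the conditional Wiener probability of such a union is a positive capital process.

The resulting hedge for a set has an explicit formula, stays in $[0,1]$, and reaches $1$ in finite time on every path in the set. The measurability hypothesis of [12] is not needed. Section 3 derives the constructive version [12, Theorems 5.1 and 6.5] from Theorem 1.

Several ingredients have a history. Covering a set by cylinders and adding the corresponding martingales is Ville's method for coin tossing [15]. The one-step hedge is binomial replication [3]. Nested random walks in Brownian motion go back to Knight [7]. Trading at grid-crossing times comes from Takeuchi, Kumon and Takemura [11] and is used in [12]. Brownian continuation of a given path appears in [12, Section 11] and [2]. Passing from a compact set to the closed monotone set it generates is a familiar device in ordered spaces [6, 8].

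No result of these works is assumed. Besides basic measure theory, Section 2 uses the following textbook facts.

- **Brownian motion.** Its paths are almost surely unbounded and nowhere constant, meaning constant on no interval of positive length. It satisfies the strong Markov property and optional sampling. Started at $x\in(-\delta,\delta)$, it leaves this interval at $\pm\delta$ with probabilities $(1\pm x/\delta)/2$.
- **Inner regularity.** For a Borel probability measure on a Polish space, the measure of a Borel set is the supremum of the measures of its compact subsets.
- **Helly's theorem.** A pointwise bounded sequence of nondecreasing functions on $[0,\infty)$ has a subsequence converging at every point.

## 2. Proof of Theorem 1

Fix $c$ and write $W=W_c$. We work in the Polish space $\Omega_c$. A strategy on $\Omega_c$ extends to $\Omega$ by applying it to $\omega-\omega(0)+c$.

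### Step 1. Passing to an open set

**Lemma 1.** *Let $E\subseteq\Omega_c$ be superinvariant and let $\varepsilon>0$. There is an open superinvariant $O\subseteq\Omega_c$ with $E\subseteq O$ and $W(O)\le W^*(E)+\varepsilon$.*

*Proof.* By inner regularity there is a compact set $K\subseteq\Omega_c\setminus E$ of unbounded, nowhere constant paths with $W(K)\ge1-W^*(E)-\varepsilon$. Put
$$
L=\{\psi\circ f:\ \psi\in K,\ f\text{ a time change}\},\qquad O=\Omega_c\setminus L.
$$
The set $L$ contains $K$ and is stable under time changes. It is disjoint from $E$ because $E$ is superinvariant. So it only remains to show that $L$ is closed.

Let $\omega_n=\psi_n\circ f_n\to\omega$, with $\psi_n\in K$. Passing to a subsequence, assume $\psi_n\to\psi\in K$. Given $t$, use the unboundedness of $\psi$ to choose $u$ with $|\psi(u)|>\max_{[0,t]}|\omega|$. For large $n$,
$$
|\psi_n(u)|>\max_{[0,t]}|\omega_n|=\max_{[0,f_n(t)]}|\psi_n|,
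$$
and hence $f_n(t)<u$. By Helly's theorem we may therefore assume that $f_n\to f$ pointwise, where $f$ is finite and nondecreasing and $f(0)=0$. Then $\omega=\psi\circ f$.

Suppose that $f(t-)<f(t+)$ for some $t$, where $f(0-)=0$. For each $u\in(f(t-),f(t+))$, the intermediate value theorem gives $t_n\to t$ with $f_n(t_n)=u$ for large $n$. Thus
$$
\psi(u)=\lim_n\psi_n(u)=\lim_n\omega_n(t_n)=\omega(t).
$$
This makes $\psi$ constant on an interval, a contradiction. So $f$ is continuous and $\omega\in L$. ∎

### Step 2. Passing to coin tosses

For $n\ge0$, define stopping times by
$$
T^n_0=0,\qquad T^n_{k+1}=\inf\{t\ge T^n_k:\ |\omega(t)-\omega(T^n_k)|=2^{-n}\},
$$
with $\inf\emptyset=\infty$. By continuity, $T^n_k\to\infty$ as $k\to\infty$ on every path. For $k\ge1$, let $\xi^n_k$ be the sign of $\omega(T^n_k)-\omega(T^n_{k-1})$, with $\xi^n_k=0$ if $T^n_k=\infty$. A *cylinder* is a set of the form
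$$
\{\omega\in\Omega_c:\ (\xi^n_1,\dots,\xi^n_k)=a\},\qquad n,k\ge0,\quad a\in\{-1,1\}^k .
$$
There are countably many cylinders.

Let $\mathcal G_n=\sigma(\xi^n_1,\xi^n_2,\dots)$. The level-$n$ signs record the successive visits of $\omega$ to the grid $c+2^{-n}\mathbb Z$, with immediate repetitions deleted. This record can be read off from the record for the next finer grid. Hence $\mathcal G_n\subseteq\mathcal G_{n+1}$.

**Lemma 2.** *Every open superinvariant $O\subseteq\Omega_c$ is a union of cylinders.*

*Proof.* Let $\omega\in O$. Choose $n$ so that $O$ contains every path of $\Omega_c$ that is within $2^{1-n}$ of $\omega$ on $[0,n]$. Drop the superscript $n$ and take $k$ with $T_k(\omega)\le n<T_{k+1}(\omega)$. Let $C$ be the cylinder given by the first $k$ signs of $\omega$.

For $\psi\in C$, let $f$ be the time change that maps $T_j(\omega)$ to $T_j(\psi)$ for $j\le k$, is linear between these times, and is constant after $T_k(\omega)$. If $j\le k$ and $T_j(\omega)\le t<T_{j+1}(\omega)$, then both $\omega(t)$ and $\psi(f(t))$ are within $2^{-n}$ of the common value $\omega(T_j(\omega))=\psi(T_j(\psi))$. Hence $\psi\circ f\in O$, and superinvariance gives $\psi\in O$. Thus $\omega\in C\subseteq O$. ∎

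### Step 3. Replication

Let $\omega\oplus_t\beta$ be the path $s\mapsto\omega(s\wedge t)+\beta((s-t)^+)$. For Borel $D\subseteq\Omega_c$ put
$$
M^D_t(\omega)=W_0\{\beta:\ \omega\oplus_t\beta\in D\}.
$$
This is the probability of $D$ when $\omega$ is continued after time $t$ by Brownian motion. For every $t$ and $\omega$ it is a probability measure in $D$, and $M^D_0=W(D)$.

**Lemma 3.** *If $O$ is a union of cylinders, then $M^O$ is a positive capital process. For each $\omega\in O$, we have $M^O_t(\omega)=1$ for all large $t$. In particular, $\overline{\mathbb P}(O)\le W(O)$.*

*Proof.* We first show that $M^D$ is a simple capital process whenever $D\in\mathcal G_n$. Drop the superscript $n$ and write $D=\{(\xi_1,\xi_2,\dots)\in\Gamma\}$ with $\Gamma$ Borel. For a finite word $a$ of signs, let $v(a)$ be the probability that $a$, followed by independent fair signs, lies in $\Gamma$. Then $v(a)=\frac12\bigl(v(a,1)+v(a,-1)\bigr)$. Setting $h(a)=2^{n-1}\bigl(v(a,1)-v(a,-1)\bigr)$, we get
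$$
v(a,\pm1)=v(a)\pm2^{-n}h(a).\tag{1}
$$

Suppose $T_k\le t<T_{k+1}$. Put $a=(\xi_1,\dots,\xi_k)$ and $x=\omega(t)-\omega(T_k)$. Under Brownian continuation, the next sign is $\pm1$ with probabilities $(1\pm2^nx)/2$. By the strong Markov property it is followed by independent fair signs. Therefore
$$
M^D_t(\omega)=v(a)+h(a)\bigl(\omega(t)-\omega(T_k)\bigr).\tag{2}
$$
By (1) and (2), $M^D$ is the capital of a trader who starts with $W(D)$ and takes the bounded stake $h(\xi_1,\dots,\xi_k)$ at each finite time $T_k$.

Now write $O=\bigcup_iC_i$ with cylinders $C_i$, and put $D_i=C_i\setminus\bigcup_{j<i}C_j$. Since the $\mathcal G_n$ increase, each $D_i$ belongs to some $\mathcal G_n$. Hence $M^O=\sum_iM^{D_i}$ is a positive capital process, with initial value $W(O)$.

Finally, let $\omega\in C_i$. Once $\omega$ has made the finitely many steps that define $C_i$, every continuation lies in $O$. From then on $M^O_t(\omega)=1$. ∎

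### Conclusion

*Upper bound.* Lemmas 1–3 give $\overline{\mathbb P}(E)\le W^*(E)$ for every superinvariant $E\subseteq\Omega_c$. Let $F$ be superinvariant, let $G\ge F$ be Borel, and let $\varepsilon>0$. The sets $E_j=\Omega_c\cap\{F>j\varepsilon\}$ are superinvariant, and $F\le\varepsilon\sum_{j\ge0}\mathbf 1_{E_j}$ on $\Omega_c$. Thus
$$
\overline{\mathbb E}(F;\Omega_c)\le\varepsilon\sum_{j\ge0}W^*(E_j)\le\varepsilon\sum_{j\ge0}W(G>j\varepsilon)\le\int G\,dW+\varepsilon .
$$
Take the infimum over $G$ and $\varepsilon$.

*Lower bound.* This is the usual argument, as in [12]. Let $X$ be a nonnegative simple capital process. Optional sampling gives $\int X_{t\wedge\tau_j}\,dW=X_0$, so $\int X_t\,dW\le X_0$ by Fatou's lemma. Summing, $\int S_t\,dW\le S_0$ for every positive capital process $S$. If $S$ superhedges $F$ on $\Omega_c$, then Fatou's lemma along integer times $m$ gives
$$
\int^*F\,dW\le\int\liminf_{m\to\infty}S_m\,dW\le S_0 .
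$$
This proves Theorem 1. ∎

## 3. The constructive version as a consequence

The proof of Theorem 1 is complete. This section shows that the quadratic variation and the explicit time change of [12] can be recovered from it.

Let $\mathbb D_n=2^{-n}\mathbb Z$. Put $\sigma^n_{-1}=0$, and let $\sigma^n_0$ be the first time $\omega$ is in $\mathbb D_n$. For $k\ge1$, let $\sigma^n_k$ be the first time after $\sigma^n_{k-1}$ at which $\omega$ is in $\mathbb D_n\setminus\{\omega(\sigma^n_{k-1})\}$. Define
$$
A^n_t(\omega)=\sum_{k\ge0}\bigl(\omega(\sigma^n_k\wedge t)-\omega(\sigma^n_{k-1}\wedge t)\bigr)^2 .
$$

Call $\omega$ *regular* if $A^n(\omega)$ converges locally uniformly to a function $A(\omega)$ with the same intervals of constancy as $\omega$. Such a limit is continuous and vanishes at $0$. It is nondecreasing, because $A^n_t\ge A^n_s-4^{-n}$ for $t\ge s$.

Let $R$ be the set of regular paths for which $A(\omega)$ is unbounded. For $\omega\in R$ there is a unique function $\hat\omega$ with
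$$
\omega=\hat\omega\circ A(\omega),\qquad\text{namely}\qquad\hat\omega(s)=\omega\bigl(\inf\{t:A_t\ge s\}\bigr).
$$
It is continuous, since $A:[0,t]\to[0,A_t]$ is a quotient map for each $t$.

**Theorem 2** (Vovk [12, Theorems 5.1 and 6.5]).

*(a) Typical paths in $\Omega$ are regular.*

*(b) For every $c\in\mathbb R$ and every Borel $G:\Omega\to[0,\infty]$,*
$$
\overline{\mathbb E}\bigl(G(\hat\omega);\ \Omega_c\cap R\bigr)=\int G\,dW_c .
$$

Vovk also defines the time-changed path for irregular $\omega$. By (a) and countable subadditivity, conventions on those paths do not affect any price. Taking $G=\mathbf 1_E$ and $G=\mathbf 1_{\Omega\setminus E}$ shows that, on $\Omega_c\cap R$, both the upper and the lower price of $\{\hat\omega\in E\}$ equal $W_c(E)$. Here the lower price is one minus the upper price of the complement. This is [12, Theorem 5.1(b)].

### Two observations

*Time changes.* For a time change $f$, induction on $k$ gives $\sigma^n_k(\omega\circ f)=\inf\{t:f(t)\ge\sigma^n_k(\omega)\}$. Hence
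$$
A^n_t(\omega\circ f)=A^n_{f(t)}(\omega).\tag{3}
$$
So if $\omega$ is regular, then $\omega\circ f$ is regular and $A(\omega\circ f)=A(\omega)\circ f$. If in addition $\omega\circ f\in R$, then $\omega\in R$, and $\widehat{\omega\circ f}=\hat\omega$ by uniqueness.

*Brownian paths.* Under $W_c$, Itô's formula gives $A^n_t-t=2\int_0^tY_s\,d\omega(s)$, where $Y_s=\omega(s)-\omega(\sigma^n_{k-1})$ on $(\sigma^n_{k-1},\sigma^n_k]$. We have $|Y|\le2^{-n}$. The time $\rho_r=\inf\{t:|\omega(t)-\omega(0)|=r\}$ has mean $r^2$. Doob's $L^2$ inequality and the Itô isometry therefore give
$$
\int\sup_{t\le\rho_r}|A^n_t-t|\,dW_c\le4r\,2^{-n}.\tag{4}
$$
This is summable in $n$, and $\rho_r\to\infty$ as $r\to\infty$. So $W_c$-almost every path lies in $R$ and satisfies $A_t=t$ and $\hat\omega=\omega$.

### Proof of (b)

Define $H(\omega)=G(\hat\omega)$ on $R$, $H=0$ on the other regular paths, and $H=\infty$ on irregular paths. By the two observations, $H$ is superinvariant and $H=G$ almost surely under $W_c$. Theorem 1 gives
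$$
\overline{\mathbb E}(H;\Omega_c)=\int G\,dW_c .
$$
The case $G=0$ shows that the infinite payoff on irregular paths has price zero on $\Omega_c$. Removing it does not change the left side, which proves (b). ∎

### Proof of (a)

The case $G=0$ has already proved (a) for each fixed starting point. To treat all starting points at once, we wait until the path reaches a grid. Put
$$
\theta_n\omega=\omega(\sigma^n_0+\cdot)-\omega(\sigma^n_0),
$$
and let $\theta_n\omega$ be the zero path if $\sigma^n_0=\infty$. A trader can wait until $\sigma^n_0$ and then run a hedge from Section 2 on $\theta_n\omega$. The trading times are successive exit times and the stakes depend only on past signs, so this gives a positive capital process. Thus
$$
\overline{\mathbb E}(F\circ\theta_n)\le\int^*F\,dW_0\qquad\text{for superinvariant }F.\tag{5}
$$

Apply (5) first to the indicator of the irregular paths. It shows that, for typical $\omega$, every $\theta_n\omega$ is regular. Apply it next to
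$$
\Delta_{n,r}=\sup_{t<\rho_r}|A^{n+1}_t-A^n_t|,
$$
which is superinvariant by (3). Using (4),
$$
\overline{\mathbb E}\Bigl(\sum_{n\ge0}\Delta_{n,r}\circ\theta_n\Bigr)\le\sum_{n\ge0}6r\,2^{-n}<\infty .
$$
So for typical $\omega$, the series $\sum_n\Delta_{n,r}(\theta_n\omega)$ converges for every integer $r\ge1$. Fix a path $\omega$ with both properties. We show that it is regular.

For $m\ge n$, the time $\sigma^n_0$, if finite, is one of the times $\sigma^m_k$. Hence
$$
A^m_t(\omega)=A^m_{\sigma^n_0}(\omega)+A^m_{t-\sigma^n_0}(\theta_n\omega)\qquad(t\ge\sigma^n_0).\tag{6}
$$
Up to time $\sigma^n_0$, the sum $A^n$ has at most one nonzero term and $A^{n+1}$ has at most two, so both lie in $[0,4^{-n}]$. Given $T$, choose an integer $r>2\max_{[0,T]}|\omega|$. Then (6) yields
$$
\sup_{t\le T}|A^{n+1}_t(\omega)-A^n_t(\omega)|\le4^{-n}+\Delta_{n,r}(\theta_n\omega).
$$
The right side is summable, so $A^n(\omega)$ converges locally uniformly to a limit $A(\omega)$.

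If $\omega$ is constant on $[s,t]$, then so is every $A^n(\omega)$, and hence so is $A(\omega)$. Otherwise there are $n$ and $u\in[s,t]$ with $\omega(u)\in\mathbb D_n$ and $\omega(u)\ne\omega(t)$. Then $u\ge\sigma^n_0$. Since $\theta_n\omega$ is regular, letting $m\to\infty$ in (6) shows that $A(\omega)$ is not constant on $[u,t]$. Thus $\omega$ is regular. ∎
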